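\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmx}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Lb}{\bar{\Lambda}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\rk}{rk}

\title{Proper good quotients without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
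We classify the invariant open subsets with a proper good quotient for an action of $\Gm$, or of any split torus, on an arbitrary separated algebraic space of finite type over a noetherian base. They correspond to compactly supported cohomology classes satisfying a condition on single orbits. For $\Gm$-actions on normal proper varieties this reduces to the known classification by semi-sections, which fails without normality.
\end{abstract}

\maketitle

\section{Introduction}

Given a torus $T$ acting on a space $X$, a basic problem of invariant theory is to list the invariant open subsets of $X$ that have a proper good quotient. For $T=\Gm$, Bia\l{}ynicki-Birula and \'Swi\k{e}cicka \cite{BBSw} constructed such subsets from semi-sections, which are divisions of the fixed point components into three parts compatible with the flow. For meromorphic locally linearizable actions on normal compact complex spaces there are no others, by Bia\l{}ynicki-Birula and Sommese \cite{BBS83} and Gross \cite{Gross}. Zhang \cite{Zhang} proved this for normal proper varieties over any field. The analogue in higher rank is the moment measure conjecture \cite{BBS87}. Heinloth and Zhang \cite{HZ} proved it for smooth proper varieties with a line bundle that is ample on $\Gm$-orbit closures, and we refer to their paper for earlier cases. For general $X$ the subsets in question are known to be finite in number \cite{BB98,Zhang26}.

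Normality is essential for the description by semi-sections. Let $\Gm$ act diagonally on $\PP^1\times\PP^1$ and identify the fixed points $(0,\infty)$ and $(\infty,0)$. The open subset $\Gm\times\PP^1$ has a proper quotient. One of its orbits starts at the glued point and another one ends there, although it does not contain that point. Hence it comes from no semi-section.

In this article we give a classification that needs no normality. Let $X$ be a separated algebraic space of finite type over a noetherian scheme $S$, with a $\Gm$-action. Write $X^0$ for the fixed locus, and $x^-$, $x^+$ for the limits of $t.x$ at $t=0$, $\infty$ when they exist. A class $c$ in the compactly supported $\ell$-adic cohomology $H^1_c((X-X^0)/S)$ (see \S\ref{ss:coh}) can be restricted to the orbit of any non-fixed geometric point $x$. This gives a number $c(x)\in H^1_c(\Gm,\ZZ_\ell)=\ZZ_\ell$. A \emph{twisted semi-section} is a pair $(c,F)$, where $c$ is such a class and $F$ is a union of connected components of $X^0$ that are proper over $S$, such that every non-fixed $x$ satisfies
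\begin{equation}\label{eq:tss}
c(x)\in\{0,1\},\qquad x^-\in F\Rightarrow c(x)=0,\qquad x^+\in F\Rightarrow c(x)=1.
\end{equation}

\begin{thmx}[Theorem \ref{thm:main} and \S\ref{ss:rankone}]
Let $X$ be a separated algebraic space of finite type over a noetherian scheme $S$, with a $\Gm$-action. The assignment
\[
(c,F)\mapsto\{x\in X-X^0: c(x)=1\}\cup\{x\in X: x^-\in F\}
\]
is a bijection
\[
\begin{Bmatrix}
\text{Twisted semi-sections}\\ \text{on } X
\end{Bmatrix}
\leftrightarrow
\begin{Bmatrix}
\text{Invariant open subsets of } X \text{ with}\\ \text{a good quotient proper over } S
\end{Bmatrix}.
\]
Such a bijection holds for actions of split tori of any rank, with twisted semi-sections as in Definition \ref{def:tss}.
\end{thmx}

Thus $X$ need not be normal, irreducible, proper or a scheme, and no linearization is required. As in \cite{Zhang}, quotients are algebraic spaces. In higher rank a twisted semi-section has one class for each stabilizer torus. We make no claim about the moment measure conjecture, which asks for data on the fixed point components alone.

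\begin{rmk}
We derive the following consequences. In (1) and (2), $X$ is irreducible and proper, with a non-trivial $\Gm$-action.
\begin{enumerate}
\item A non-empty open subset with a proper good quotient comes from a semi-section exactly when its class $c$ has zero image in
\[
B(X):=\ker\big(H^1(X,\ZZ_\ell)\to H^1(X^0,\ZZ_\ell)\big).
\]
This group vanishes if $X$ is geometrically unibranch, so we recover the main theorem of \cite{Zhang} (Theorem \ref{thm:compare}).
\item Over an algebraically closed field there are at most $2^{n+b-2}$ non-empty open subsets with a proper geometric quotient, where $n=|\pi_0(X^0)|$ and $b=\rk B(X)$. This is sharp for all $n\geq3$ and $b\geq0$ (Proposition \ref{prop:count}).
\item Every exact cover problem occurs as the classification problem for some non-normal proper $\Gm$-surface (Proposition \ref{prop:exact}).
\item For any split torus, proper good quotients deform uniquely in an irreducible linearized family with irreducible special fibre (Theorem \ref{thm:deform}).
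\end{enumerate}
\end{rmk}

The proof has three steps. First, the degenerations of an orbit over a DVR form a polyhedral complex in the space of cocharacters. Using the existence theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH}, we show that a constructible subset $U$ is open with a proper good quotient if and only if two conditions hold: $U$ meets each orbit closure in an affine open subset, and $\one_U$ equals its Euler integral over each of these complexes (Theorem \ref{thm:char}). The gain is that the second condition is \emph{linear} in $\one_U$.

Second, cohomology classes give solutions of this linear condition, and they remain solutions after composition with the limit map of a generic cocharacter of the stabilizer (Propositions \ref{prop:classes} and \ref{prop:balanced}). Third, every $\one_U$ is a sum of such solutions. We see this by perturbing the quotient of $U$ with a generic character and taking the instability strata (Proposition \ref{prop:surj}).

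Several ideas come from earlier work. The use of \cite{AHLH} for this problem follows \cite{Zhang,HZ}. The isomorphism $H^1_c(U)\cong H^0_c(U/\Gm)$ is used in \cite[\S3.5]{Zhang}, following \cite{BBS85}, to prove that $X-U$ is disconnected; here the resulting class itself becomes the invariant of $U$. For smooth varieties, \cite{HZ} encodes $U$ cohomologically in a different way, through equivariant cycle classes. The instability strata are those of Kempf and Kirwan \cite{Kempf,Kirwan}. The rank one statement is analogous to the cohomological classification of cross-sections of real flows \cite{Fried,Marty}.

\section{Preliminaries}

Throughout, $S$ is a noetherian scheme and $T=\Gm^r$. We put $N=X_*(T)\otimes\QQ$, and $N_H\subseteq N$ is the subspace belonging to a subtorus $H$. Polyhedra are closed, convex and rational, and $\rec P$ is the recession cone of $P$. We fix a prime $\ell$, which need not be invertible on $S$, and put $\Lambda=\ZZ_\ell$.

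\subsection{Recollections on torus actions}
A \emph{$T$-space} is a separated algebraic space of finite type over $S$ with a $T$-action. A \emph{good quotient} of a $T$-space $U$ is an invariant affine morphism $q:U\to Q$ to an algebraic space with $\mathscr O_Q=(q_*\mathscr O_U)^T$. Equivalently, $Q$ is a good moduli space of $[U/T]$. Good quotients commute with base change, send invariant closed subsets to closed subsets, and have exactly one closed orbit in each geometric fibre \cite{Alper}. We call the quotient \emph{proper} if $Q\to S$ is proper, and \emph{geometric} if its geometric fibres are orbits. The empty set is allowed.

Let $X$ be a $T$-space. A \emph{function} on $X$ means a map $|[X/T]|\to\Lambda$. For a field-valued point $x$ and $\lambda\in N$ we put $x^\lambda:=\lim_{t\to0}\lambda(t).x$, after clearing denominators in $\lambda$. By convention, every function takes the value $0$ on a limit that does not exist.

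We use the following \'etale version of Sumihiro's theorem. Over an algebraically closed field it is \cite[Theorem 4.1]{AHR20}.

\begin{thm}[\cite{AHR}]\label{thm:sumihiro}
Every $T$-space $X$ admits a $T$-equivariant \'etale surjection $W\to X$ from an affine scheme.
\end{thm}

We fix such a cover, with each component of $W$ lying over an affine open subset of $S$. The maximal torus of the stabilizer of a point $x$ is defined by a subtorus $H(x)\subseteq T$. A torus acts trivially on a finite \'etale scheme, so $H(w)=H(x)$ for $w\in W$ over $x$. On $W$ the stabilizer depends only on which of finitely many homogeneous generators vanish. Hence all $H(x)$ lie in a finite set $\HH$ of subtori, which we fix. Moreover
\[
X^H:=\{x:H\subseteq H(x)\}
\]
is closed in $X$, and $X_H:=\{x:H(x)=H\}$ is open in $X^H$. With their reduced structures both are $T/H$-spaces.

\subsection{Degenerations of an orbit}
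A \emph{test point} of $X$ is a point $x\in X(K)$, where $K$ is the fraction field of a complete DVR $R$ over $S$ with algebraically closed residue field. Any DVR has an extension of this kind. Let $\pi$ be a uniformizer. For $v\in N$, the point $v(\pi).x$ is defined over a finite extension of $K$. If it extends over the valuation ring, we denote the class of its specialization by
\[
x_v\in|[X/T]|.
\]
Otherwise $x_v$ does not exist. Replacing $K$ by a finite extension only rescales $v$.

Put $T_x=T/H(x)$. The orbit map $T_{x,K}\to X_R$ is quasi-finite. Let $E_x$ be the normalization of the closure of its image in the function field of $T_{x,K}$. Since $R$ is excellent, $E_x\to X_R$ is finite. The action lifts to $E_x$, because normalization commutes with smooth base change. By Zariski's main theorem $T_{x,K}$ is a dense open subspace of $E_x$, so the action factors through $T_x$.

\begin{lem}\label{lem:toric}
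After replacing $K$ by any sufficiently large finite extension, $E_x$ is covered by invariant affine open subschemes.
\end{lem}
\begin{proof}
Enlarge $K$ so that the fibre $W_x$ of $W\to X$ consists of $K$-points. The scheme $W\times_XE_x$ is finite over $W_R$, hence affine, and \'etale over $E_x$, hence normal. Since $H(x)$ acts trivially on $W_x$, its restriction to $T_{x,K}$ is $T_{x,K}\times W_x$. So each of its connected components is separated, \'etale and birational over $E_x$, and therefore is an open subspace of $E_x$.
\end{proof}

From now on $E_x$ is always formed after such an extension. It is then a toric scheme over $R$, described by a fan in $(N/N_{H(x)})\times\QQ_{\geq0}$ (see \cite[Chapter IV, \S3]{KKMS}). Cones correspond to orbits and also to non-empty invariant affine open subsets. The cones at height $0$ give the orbits of the generic fibre. The slices of the other cones at height $1$ form a finite polyhedral complex $\Pi_x$, in which every polyhedron has a vertex. The orbit closure belonging to a vertex is the toric variety whose fan is the star of that vertex.

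Because $E_x\to X_R$ is finite, limits and specializations can be computed in $E_x$. In particular $x_v$ exists if and only if the image of $v$ lies in the relative interior of a polyhedron of $\Pi_x$, and then $x_v$ is the image of the corresponding orbit. We identify the polyhedra of $\Pi_x$ with their preimages in $N$.

\begin{lem}\label{lem:limits}
Let $x$ be a test point and $v,\lambda\in N$. For all small rational $\epsilon>0$,
\[
(x_v)^\lambda=x_{v+\epsilon\lambda}\qquad\text{and}\qquad(x^\lambda)_v=x_{v+\lambda/\epsilon}.
\]
In each equality, one side exists if and only if the other does.
\end{lem}
\begin{proof}
Consider an invariant affine chart of $E_x$. Its ring is generated by finitely many monomials $\pi^a\chi$, which we view as linear forms $m_i$ on $N\times\QQ$. The degeneration of the base point in a direction $w\in N\times\QQ_{\geq0}$ lies in the chart if and only if all $m_i(w)\geq0$. The monomials not vanishing there are those with $m_i(w)=0$.

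A further degeneration in a direction $w'$ therefore lies in the chart if and only if all pairs $(m_i(w),m_i(w'))$ are lexicographically non-negative. The monomials not vanishing there are those for which the pair is $(0,0)$. These are exactly the conditions for the single direction $w+\epsilon w'$. Apply this to $(v,1)$ and $(\lambda,0)$, in both orders.
\end{proof}

\subsection{Euler integration}
A map $\psi:N\to\Lambda$ is \emph{polyhedral} if it is a linear combination of indicator functions of polyhedra. There is a unique linear form $\psi\mapsto\int\psi$ on such maps with $\int\one_P=1$ for every non-empty polyhedron $P$, bounded or not \cite[Theorem I.7.4]{Barvinok}. It can be computed by integrating first along the fibres of a linear projection, since this is true for $\psi=\one_P$.

\begin{lem}\label{lem:euler}
Let $\psi$ be polyhedral and $\lambda\in N$. Define $\psi_0(v)=\psi(v+\epsilon\lambda)$ and $\psi_\infty(v)=\psi(v+\lambda/\epsilon)$, where $\epsilon>0$ is small depending on $v$. Then $\psi_0$ and $\psi_\infty$ are polyhedral and $\int\psi_0=\int\psi_\infty$. For $\psi=\one_P$ with $P\neq\emptyset$, this number is $1$ if $\lambda\in\rec P$ and $0$ otherwise.
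\end{lem}
\begin{proof}
By linearity assume $\psi=\one_P$. If $\lambda\in\rec P$, then $\psi_0=\one_P$ and $\psi_\infty=\one_{P+\QQ\lambda}$. Otherwise $\psi_\infty=0$, and $\psi_0$ is the indicator function of $P$ with some faces removed. On a line in the direction $\lambda$ meeting $P$, this set is a closed interval with its upper end point removed. Its integral on each such line is $1-1=0$.
\end{proof}

\section{Characterization for properness}

For a $T$-space $U$, the stack $[U/T]$ has affine diagonal and linearly reductive stabilizers. The existence theorem for good moduli spaces thus takes the following form.

\begin{thm}[\cite{AHLH}, Theorem 5.4]\label{thm:ahlh}
A $T$-space $U$ has a proper good quotient if and only if $[U/T]\to S$ is $\Theta$-reductive, S-complete, and satisfies the existence part of the valuative criterion for properness.
\end{thm}

The first two conditions concern $Z=\Spec R[t]$ with weight $1$ and $Z=\Spec R[t_1,t_2]/(t_1t_2-\pi)$ with weights $(1,-1)$ respectively, for any DVR $R$ over $S$. If $0\in Z$ is the closed fixed point, they require that every $S$-morphism $[(Z-0)/\Gm]\to[U/T]$ extends uniquely to $[Z/\Gm]$. The third condition is tested on DVRs, up to extension.

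\subsection{A toric characterization}

\begin{prop}\label{prop:toric}
A $T$-space $U$ has a proper good quotient if and only if, for every test point $x$ of $U$, the scheme $E_x$ is affine with non-empty special fibre.
\end{prop}
\begin{proof}
Let $q:U\to Q$ be a proper good quotient. Then $q(x)$ extends to $\Spec R\to Q$, and $U'=U\times_Q\Spec R$ is an affine closed subscheme of $U_R$ containing the orbit of $x$. So $E_x$ is finite over $U'$ and hence affine. Its image in $U'$ is closed and invariant, so its image in the good quotient $\Spec R$ of $U'$ is closed. Thus the special fibre is non-empty.

Conversely, non-emptiness of the special fibres gives the existence part of the valuative criterion. Consider a morphism $[(Z-0)/\Gm]\to[U/T]$, for either choice of $Z$. Equivariant line bundles on $Z-0$ extend to the regular scheme $Z$, where they come from characters of $\Gm$. So, as in \cite[proof of Proposition 2.9]{Heinloth}, the morphism is given by a cocharacter $\lambda$ of $T$ and a $\lambda$-equivariant map $g:Z-0\to U$. On the dense open orbit $\mathbf G_{m,K}\subseteq Z$ we have $g(t)=\lambda(t).x$ for some $x\in U(K)$.

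Choose an extension of DVRs $R\subseteq R'$ over which $x$ is a test point with $E_x$ affine. The scheme $Z_{R'}$ is normal, and the preimage of $0$ has codimension $2$. The map $g_{R'}$ lifts to $E_x$ over the dense orbit. Since $E_x\to U_{R'}$ is finite, it lifts over all of $(Z-0)_{R'}$. Since $E_x$ is affine, the lift extends to $Z_{R'}$.

We obtain an extension $Z_{R'}\to U$ of $g$. Now $U$ is separated, and $Z-0$ remains schematically dense in $Z$ after any flat base change. Hence the extension descends to $Z$ and is $\lambda$-equivariant. The resulting morphism of stacks is the unique extension, by Hartogs' lemma and affineness of the diagonal. Now apply Theorem \ref{thm:ahlh}.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\nu:U'\to U$ be a finite surjective morphism of $T$-spaces. Then $U$ has a proper good quotient if and only if $U'$ has one.
\end{cor}
\begin{proof}
Test points of $U$ lift after a finite extension, and $E_{x'}=E_{\nu(x')}$.
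\end{proof}

\subsection{A numerical characterization}
For a function $\phi$ on $X$ and a test point $x$, the map $v\mapsto\phi(x_v)$ is polyhedral. Indeed, it is constant on the relative interior of each polyhedron of $\Pi_x$ and vanishes elsewhere.

\begin{defn}
A function $\phi$ on a $T$-space $X$ is
\begin{enumerate}
\item \emph{balanced} if $\phi(x)=\int\phi(x_v)\,dv$ for every test point $x$;
\item \emph{orbitwise affine} if it takes values in $\{0,1\}$ and, for every geometric point $x\in X(k)$, the locus $\{\phi=1\}$ in the orbit closure $\overline{T.x}\subseteq X_k$ is open and affine, possibly empty.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:polyhedra}
Let $\phi$ be balanced and let $x$ be a test point with ring $R$. Suppose that $\phi$ is orbitwise affine on the special fibre of $X_R$. Then $\{v:\phi(x_v)=1\}$ is a disjoint union of polyhedra $P_1,\dots,P_m$ of $\Pi_x$, and
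\begin{equation}\label{eq:count}
\phi(x^\lambda)=\#\{i:\lambda\in\rec P_i\}\quad\text{for all }\lambda\in N.
\end{equation}
In particular $\phi(x)=m$.
\end{lem}
\begin{proof}
Call a polyhedron of $\Pi_x$ marked if $\phi=1$ on its orbit. The toric variety belonging to a vertex $v$ is finite over an orbit closure in the special fibre of $X_R$. On it the locus $\{\phi=1\}$ is therefore an invariant affine open subset. This means that either no polyhedron containing $v$ is marked, or the marked ones containing $v$ are exactly the faces through $v$ of a single polyhedron.

Every face has a vertex, so faces of marked polyhedra are marked. Two maximal marked polyhedra that meet share a vertex, so they are equal. This proves the first assertion.

Put $\psi=\sum_i\one_{P_i}$. Since $\phi$ is balanced, Lemma \ref{lem:limits} gives
\[
\phi(x^\lambda)=\int\phi((x^\lambda)_v)\,dv=\int\psi_\infty,
\]
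where all terms vanish if $x^\lambda$ does not exist. Lemma \ref{lem:euler} now yields \eqref{eq:count}.
\end{proof}

\begin{thm}\label{thm:char}
A function $\phi$ on a $T$-space $X$ is the indicator function of an invariant open subset with a proper good quotient if and only if it is constructible, balanced and orbitwise affine.
\end{thm}
\begin{proof}
Let $U$ be open with a proper good quotient $q$. If $x\notin U$, then no degeneration of $x$ lies in $U$. For a geometric point $x\in U$, the set $U\cap\overline{T.x}$ is closed in a fibre of $q$, so it is affine. For a test point $x\in U$, the set $\{v:x_v\in U\}$ is a non-empty polyhedron by Proposition \ref{prop:toric}. Hence $\one_U$ has the three properties.

Conversely, let $\phi$ have them and put $U=\{\phi=1\}$. Any specialization in $X$ is realized by a test point $x$ and the point $x_v$ with $v=0$. If the latter lies in $U$, then $\phi(x)=m\geq1$ by Lemma \ref{lem:polyhedra}, so $x\in U$. Thus $U$ is constructible and stable under generization, hence open.

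For a test point $x$ of $U$ we have $m=1$. By Lemma \ref{lem:polyhedra}, the preimage of $U$ in $E_x$ consists of the orbits of the faces of $P_1$ in the special fibre and those of the faces of $\rec P_1$ in the generic fibre. This is the affine chart of the cone over $P_1$, and its special fibre is non-empty. So Proposition \ref{prop:toric} applies to $U$.
\end{proof}

\subsection{Cohomology classes as functions}\label{ss:coh}
Let $f:Y\to S$ be a separated algebraic space of finite type. The functor $Rf_!$ on torsion \'etale sheaves is defined using a compactification \cite{CLO}. We use only the formal consequences of proper base change: base change, composition, the K\"unneth formula and the localization sequence. Put
\[
H^d_c(Y/S):=\varprojlim_e\Gamma(S,R^df_!\,\ZZ/\ell^e).
\]
This is covariant for open immersions, and contravariant for proper maps and for base change. In proofs we write $\Lb$ for any of the rings $\ZZ/\ell^e$.

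Over an algebraically closed field, $H^0_c(\Gm,\Lb)=0$, and $H^1_c(\Gm,\Lb)$ is free of rank one on the boundary of $\one_\infty\in H^0(\{0,\infty\},\Lb)$. Hence $H^i_c(\Gm^d,\Lb)=0$ for $i<d$ and $H^d_c(\Gm^d,\Lb)=\Lb$. Translations and positive power maps of $\Gm$ extend to $\PP^1$ fixing $0$ and $\infty$, so they preserve the generator. In particular every isogeny of $d$-dimensional tori induces an isomorphism on $H^d_c$, being a product of power maps in suitable coordinates.

For $H\in\HH$, fix an isomorphism $T/H\cong\Gm^d$ and put
\[
C_H:=H^d_c(X_H/S),\qquad d=\dim T/H.
\]
All orbits in $X_H$ have dimension $d$. So for a geometric point $x\in X_H(k)$ the orbit is closed in $(X_H)_k$, and the orbit map $(T/H)_k\to(X_H)_k$ is finite. Pulling back $c\in C_H$ along it gives an element $c(x)\in\Lambda$. We put $c(x)=0$ for $x\notin X_H$, and obtain a function on $X$.

\begin{prop}\label{prop:classes}
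Let $H\in\HH$.
\begin{enumerate}
\item The function of a class $c\in C_H$ is constructible, and it vanishes only if $c=0$.
\item For $c\in C_H$ and every test point $x$ of $X^H$ we have $c(x)=\int c(x_v)\,dv$.
\item If an invariant open subset $V\subseteq X_H$ has a proper good quotient, then $\one_V$ is the function of a class in $C_H$.
\end{enumerate}
\end{prop}
\begin{proof}
In (2), both sides vanish if $x$ lies in the closed subset $X^H-X_H$. So in all three parts we may replace $(X,T)$ by $(X_H,T/H)$. Then $T=\Gm^d$ acts with finite stabilizers.

(1) Let $Y\subseteq X$ be an integral locally closed subscheme. The map $T\times Y\to X\times_SY$, $(t,y)\mapsto(t.y,y)$, is finite over the generic point of $Y$. After shrinking $Y$ it is finite. The pullback of $c$ is then a section of the constant sheaf $\Lb$ on $Y$, for every $e$. So the function is constant on $Y$, and constructibility follows by noetherian induction.

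Sections of a sheaf are determined by their stalks. For the second claim we may thus work over an algebraically closed field, with coefficients $\Lb$, and with $X$ reduced. The stack $[X/T]$ is generically a gerbe \cite[Tag 06RC]{Stacks}. So there are a non-empty invariant open subset $V$ and a map $q:V\to Q$ to an affine variety whose geometric fibres are orbits. We have $R^iq_!\Lb=0$ for $i<d$, and hence $H^d_c(V,\Lb)=H^0_c(Q,R^dq_!\Lb)$. The orbit maps are isogenies onto the reduced fibres of $q$, so a class on $V$ is determined by its function.

Now suppose that the function of $c$ vanishes, and consider the exact sequence
\[
H^d_c(V,\Lb)\to H^d_c(X,\Lb)\to H^d_c(X-V,\Lb).
\]
By noetherian induction $c$ vanishes on $X-V$. So it comes from a class on $V$ whose function is zero, and $c=0$.

(2) All orbits of $E_x$ have dimension $d$, so $\Pi_x$ consists of points $v_1,\dots,v_m$, where possibly $m=0$. After extending $K$ they are integral. Their charts are then copies of $T_R$, mapping to $X_R$ by the orbit maps of the $R$-points $v_i(\pi).x$. Let $g:E_x\to\Spec R$ be the structure map. The inclusions of the charts induce a map of sheaves
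\[
\Lb^m\to R^dg_!\Lb.
\]
On the closed stalk it is an isomorphism, since the special fibres of the charts are disjoint and cover that of $E_x$. On the generic stalk it is the sum map $\Lb^m\to\Lb$. As $R$ is strictly henselian, global sections agree with the closed stalk. Hence the pullback of $c$ along the finite map $E_x\to X_R$ is the image of $(c(x_{v_i}))_i$. Taking generic stalks gives $c(x)=\sum_ic(x_{v_i})$.

(3) Let $q:V\to Q$ be the quotient. It is geometric because all orbits are closed. Write $q_*\mathscr O_V=\bigoplus_\chi\mathscr A_\chi$ for the weight decomposition. The stabilizers have bounded order, so they lie in $T[m]$ for some $m>0$. Put $P=\Spec_Q\bigoplus_\chi\mathscr A_{m\chi}$. The map $V\to P$ is finite.

Each character $m\chi$ defines a nowhere vanishing function on any orbit. Since orbits are closed, for each fibre of $q$ some local section of $\mathscr A_{m\chi}$ does not vanish on it. The zero locus of this section has closed image, so it is a unit over a neighbourhood of the given point of $Q$. It follows that $p:P\to Q$ is a torsor under $T/T[m]\cong T$. Translations preserve the generator, so $R^dp_!\Lb=\Lb$, while $R^ip_!\Lb=0$ for $i<d$. Therefore $H^d_c(P/S)=H^0_c(Q/S)$.

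Since $Q$ is proper, this group contains the constant $1$. Pull it back to $V$ and push it forward to $X$. The resulting class vanishes on orbits outside $V$. For $x\in V$ the composite $T\to V\to P$ is the $m$-th power map onto a fibre of $p$, so the value at $x$ is $1$.
\end{proof}

\section{Proof of Main Theorem}

Fix a positive definite rational inner product $(\,,\,)$ on $N$. For $\xi\in N$ let $\xi_H$ be its orthogonal projection to $N_H$. We fix $\xi$ such that
\begin{equation}\label{eq:generic}
\xi_H\in N_{H'}\ \Rightarrow\ H\subseteq H'\qquad\text{for all }H,H'\in\HH.
\end{equation}
This excludes only finitely many proper linear subspaces of $N$. By \eqref{eq:generic}, the $\xi_H$ are pairwise distinct, and every limit $x^{\xi_H}$ that exists lies in $X^H$.

\begin{defn}\label{def:tss}
Put $C(X)=\bigoplus_{H\in\HH}C_H$. For $c=(c_H)\in C(X)$ define a function
\[
\phi_c(x):=\sum_{H\in\HH}c_H(x^{\xi_H}).
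\]
We call $c$ a \emph{twisted semi-section} on $X$ if $\phi_c$ is orbitwise affine.
\end{defn}

This condition concerns one orbit closure at a time, and no families of orbits.

\begin{thm}\label{thm:main}
Let $X$ be a $T$-space. Then $c\mapsto\{\phi_c=1\}$ is a bijection from the twisted semi-sections on $X$ to the invariant open subsets of $X$ with a proper good quotient. Each component $c_H$ of a twisted semi-section takes values in $\{0,1\}$.

The subsets on which all stabilizers are finite correspond to the classes in $H^r_c(X_{\{1\}}/S)$ with values in $\{0,1\}$, the other components being zero.
\end{thm}

\subsection{Surjectivity}

\begin{prop}\label{prop:surj}
Let $U\subseteq X$ be an invariant open subset with a proper good quotient. Then $\one_U=\phi_c$ for a twisted semi-section $c$ such that each $c_H$ is the indicator function of a subset of $U\cap X_H$.
\end{prop}
\begin{proof}
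Let $q:U\to Q$ be the quotient. For a geometric point $x\in U$ put
\[
\sigma_x:=\{\lambda\in N:x^\lambda\text{ exists in }U\}.
\]
\'Etale locally on $Q$, choose homogeneous generators of $q_*\mathscr O_U$. Here $f$ has weight $\chi$ if $f(t.y)=\chi(t)f(y)$. Then $\sigma_x$ is the cone dual to the weights of the generators that do not vanish at $x$. For $\lambda\in\sigma_x$, the ones that still do not vanish at $x^\lambda$ are those whose weight is zero on $\lambda$. Hence
\begin{equation}\label{eq:cone}
\sigma_{x^\lambda}=\sigma_x+\QQ\lambda.
\end{equation}

For $H\in\HH$, let $\theta$ be a character that is a positive multiple of the linear form $(\xi_H-\xi,\,\cdot\,)$. Put $\mathscr A=q_*\mathscr O_{U\cap X^H}$. Let $V_H\subseteq U\cap X^H$ be the open locus where some local section of some $\mathscr A_{n\theta}$, $n>0$, does not vanish. This is the $\theta$-semistable locus in the sense of \cite{King}. It has the good quotient $\Proj_Q\bigoplus_{n\geq0}\mathscr A_{n\theta}$, which is proper over $Q$ because $\mathscr A_0$ is a quotient of $\mathscr O_Q$. By duality of cones, a point $y\in U\cap X^H$ satisfies
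\begin{equation}\label{eq:ss}
y\in V_H\iff(\xi-\xi_H,\lambda)\leq0\text{ for all }\lambda\in\sigma_y.
\end{equation}
For $y\in V_H$, the cone $\sigma_y$ contains the linear space $N_{H(y)}\supseteq N_H$. So $\xi-\xi_H$ is orthogonal to $N_{H(y)}$, which gives $\xi_{H(y)}=\xi_H$ and $H(y)=H$. Thus $V_H\subseteq X_H$. By Proposition \ref{prop:classes}(3) there is $c_H\in C_H$ with function $\one_{V_H}$.

We show that $\phi_c=\one_U$. If $x\notin U$, then no limit of $x$ lies in $U$, and $\phi_c(x)=0$. Let $x\in U$, and let $p$ be the point of $\sigma_x$ nearest to $\xi$. It is rational, and it is the unique $p\in\sigma_x$ such that $(\xi-p,\,\cdot\,)\leq0$ on $\sigma_x+\QQ p$. By \eqref{eq:cone} and \eqref{eq:ss},
\[
x^{\xi_H}\in V_H\iff\xi_H=p.
\]
This holds for at most one $H$. It does hold for $H=H(x^p)$. Indeed, for this $H$ we have $p\in N_H\subseteq\sigma_x+\QQ p$, so $\xi-p$ is orthogonal to $N_H$. Hence $\phi_c(x)=1$.

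Finally, $\one_U$ is orbitwise affine by Theorem \ref{thm:char}, so $c$ is a twisted semi-section.
\end{proof}

\subsection{Injectivity}
We first check that the correspondence is well defined.

\begin{prop}\label{prop:balanced}
For every $c\in C(X)$ the function $\phi_c$ is constructible and balanced. Hence, if $c$ is a twisted semi-section, then $\{\phi_c=1\}$ is an invariant open subset with a proper good quotient.
\end{prop}
\begin{proof}
By linearity it suffices to treat $x\mapsto c_H(x^\lambda)$ with $\lambda=\xi_H$.

Choose a compactification $X\subseteq\overline X$ over $S$, not necessarily equivariant, and extend the function $c_H$ by zero. Let $Y\subseteq X$ be an integral locally closed subscheme. After shrinking $Y$, the map $(t,y)\mapsto\lambda(t).y$ extends to $\mathbf A^1\times Y\to\overline X$. On $Y$ our function is the pullback of $c_H$ along the zero section. Constructibility follows from Proposition \ref{prop:classes}(1) and noetherian induction.

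Let $x$ be a test point and put $\psi(v)=c_H(x_v)$. By Lemmas \ref{lem:limits} and \ref{lem:euler},
\[
\int c_H\big((x_v)^\lambda\big)\,dv=\int\psi_0=\int\psi_\infty=\int c_H\big((x^\lambda)_v\big)\,dv.
\]
If $x^\lambda$ does not exist, the last integral is $0$. Otherwise $x^\lambda$ is a test point of $X^H$, and the integral equals $c_H(x^\lambda)$ by Proposition \ref{prop:classes}(2). So the function is balanced. The last assertion follows from Theorem \ref{thm:char}.
\end{proof}

\begin{lem}\label{lem:inj}
The linear map $c\mapsto\phi_c$ is injective on $C(X)$.
\end{lem}
\begin{proof}
Let $c\neq0$ and choose $H$ maximal with $c_H\neq0$. Every limit of a point of $X_H$ is fixed by $H$, so $\phi_c=c_H$ on $X_H$. This function is non-zero by Proposition \ref{prop:classes}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two assertions follow from Propositions \ref{prop:surj} and \ref{prop:balanced} and Lemma \ref{lem:inj}. If $U\subseteq X_{\{1\}}$, the construction in Proposition \ref{prop:surj} gives $c_H=0$ for $H\neq\{1\}$. Conversely, suppose that $c=c_{\{1\}}$ takes values in $\{0,1\}$. Then $\{\phi_c=1\}$ meets each orbit closure in the empty set or in the dense orbit, and both are affine and open.
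\end{proof}

\subsection{The case of $\Gm$}\label{ss:rankone}
Take $\HH=\{\{1\},\Gm\}$ and $\xi=1$. An element of $C(X)$ is a pair $(c,f)$, where $c\in H^1_c((X-X^0)/S)$ and $f$ is a locally constant function on $X^0$ with support proper over $S$. Its function is $\phi(x)=c(x)+f(x^-)$.

On fixed points, orbitwise affineness says that $f=\one_F$ for a union $F$ of proper components of $X^0$. The closure of a non-fixed orbit is an integral curve, consisting of the orbit and those limits $x^\pm$ that exist. A non-empty open subset of this curve is affine unless it is proper. So at a non-fixed point $x$ the condition has three parts: $\phi(x)\in\{0,1\}$; $\phi(x)=1$ if $x^-$ or $x^+$ lies in $F$; and $x^-$, $x^+$ do not both lie in $F$. Together these are equivalent to \eqref{eq:tss}. This proves the Main Theorem.

\section{Applications}

\subsection{Comparison with semi-sections}
In this subsection $T=\Gm$, and $X$ is irreducible and proper over $S$, with generic point $\eta\notin X^0$. We identify subsets of $\pi_0(X^0)$ with open and closed subsets of $X^0$. A \emph{semi-section} \cite{BBSw,Zhang} is a partition $X^0=A^-\sqcup A^0\sqcup A^+$ into such subsets, with $A^\pm\neq X^0$, such that
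\[
x^+\in A^-\cup A^0\ \Rightarrow\ x^-\in A^-\qquad\text{for all non-fixed }x.
\]
It is a \emph{section} if $A^0=\emptyset$. The associated subset is
\[
X(A):=\{x:x^-\in A^-\cup A^0\text{ and }x^+\in A^0\cup A^+\}.
\]

Let $j:X-X^0\to X$ be the inclusion. Every connected component of a geometric fibre of $X$ contains a fixed point, so the direct image of $j_!\Lb$ on $S$ vanishes. The Leray spectral sequence then gives $H^1_c((X-X^0)/S)=\varprojlim H^1(X,j_!\Lb)$. Passing to the limit in the localization sequences, whose $H^0$-terms are finite, we obtain an exact sequence
\begin{equation}\label{eq:seq}
0\to\Lambda\to\Lambda^{\pi_0(X^0)}\xrightarrow{\ \delta\ }H^1_c((X-X^0)/S)\to B(X)\to0.
\end{equation}
Here $B(X)$ is as in the introduction, with $H^1(-,\Lambda)=\varprojlim H^1(-,\Lb)$. Pulling back along the completed orbit map $\PP^1\to X$ shows that
\[
(\delta h)(x)=h(x^+)-h(x^-).
\]
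If $U$ corresponds to $(c,F)$, we call the image of $c$ in $B(X)$ the \emph{twist} of $U$.

\begin{thm}[\cite{Zhang}, Main Theorem, if $X$ is a normal variety]\label{thm:compare}
The map $A\mapsto X(A)$ is a bijection from the semi-sections on $X$ to the non-empty invariant open subsets with a proper good quotient and zero twist. If $X$ is geometrically unibranch, then $B(X)=0$, so every twist is zero.
\end{thm}
\begin{proof}
For a semi-section $A$ put $h=\one_{A^0\cup A^+}$. Then $(\delta h,A^0)$ satisfies \eqref{eq:tss}, and its open subset is $X(A)$. By \eqref{eq:seq}, the class $\delta h$ determines $h$ unless $h$ is constant. In that case $A^\pm\neq X^0$ forces $h=1$ and $A^0\neq\emptyset$. So the pair determines $A$ and differs from $(0,\emptyset)$. Hence the map is well defined and injective.

Now let $(c,F)\neq(0,\emptyset)$ be a twisted semi-section with $c=\delta h$, normalized by $h(\eta^+)=1$. For a fixed point $p$, choose a test point $x$ over $\eta$ that specializes to $p$. Since $X$ is proper, $\Pi_x$ is a subdivision of the line $N=\QQ$. Its vertices give non-fixed orbits and its open intervals give fixed points. By Lemma \ref{lem:limits} we have $(x_v)^\pm=x_{v\mp\epsilon}$, and $x_v$ is a specialization of $\eta^+$ for $v\ll0$ and of $\eta^-$ for $v\gg0$.

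So, as $v$ increases, $h(x_v)$ starts at $1$ and drops by $c(x_v)\in\{0,1\}$ at each vertex. The total drop is $c(\eta)\in\{0,1\}$. Hence $h(p)\in\{0,1\}$.

Suppose that $p\in F$. If its interval has an upper end point $v$, then $c(x_v)=1$ by \eqref{eq:tss}, so the only drop comes after $p$. Otherwise $\eta^-\in F$, so $c(\eta)=0$ and there is no drop. In both cases $h(p)=1$. It now follows from \eqref{eq:tss} that $(\{h=0\},F,\{h=1\}-F)$ is a semi-section, and it gives $(c,F)$.

Finally, let $\alpha$ be a $\Lb$-torsor on $X$ that is trivial on $X^0$. Let $K$ be the function field of $X$. The pullback of $\alpha$ along the completed orbit map $\PP^1_K\to X$ of $\eta$ comes from $\Spec K$, because $\PP^1$ is geometrically simply connected. It is trivial at $0$, hence also at $1$. So $\alpha$ has a section over $\eta$. If $X$ is geometrically unibranch, a finite \'etale cover of $X$ is the disjoint union of its irreducible components, and therefore $\alpha$ is trivial.
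\end{proof}

The description by semi-sections thus also holds for every simply connected $X$, whatever its singularities.

\subsection{The number of quotients}
In this subsection the base is an algebraically closed field of characteristic different from $\ell$.

\begin{prop}\label{prop:count}
\leavevmode
\begin{enumerate}
\item A $T$-space $X$ has at most $2^{\rk C(X)}$ invariant open subsets with a proper good quotient.
\item Let $X$ be irreducible and proper with a non-trivial $\Gm$-action. Put $n=|\pi_0(X^0)|$ and $b=\rk B(X)$. Then $X$ has at most $2^{n+b-2}$ non-empty invariant open subsets with a proper geometric quotient.
\item For all $n\geq3$ and $b\geq0$, equality in \textup{(2)} holds for some integral projective surface with a linear action.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The module $C_H$ is finitely generated, and by Proposition \ref{prop:classes}(1) it embeds in a module of $\Lambda$-valued functions. So its elements are determined by their values at $\rk C_H$ suitable points. For a twisted semi-section these values are $0$ or $1$.

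(2) Such a subset contains $\eta$, and by semicontinuity of fibre dimension it contains no fixed point. So it is given by a class $c$ with values in $\{0,1\}$ and $c(\eta)=1$. By \eqref{eq:seq} the module of classes has rank $n+b-1$. If any such $c$ exists, we can take $\eta$ as one of the points in (1).

(3) Let $\Gm$ act on the second factor of $\PP^1\times\PP^1$. Let $\tilde X$ be the blow-up of $m=n+b-2$ points of $\PP^1\times\{0\}$. Its fixed locus consists of two curves and the nodes $p_1,\dots,p_m$ of the reducible fibres. No orbit joins two of the $p_i$, so $\tilde X$ has $2^m$ sections.

Let $X$ be obtained by identifying $p_1,\dots,p_{b+1}$. It has $n$ fixed components, and $X-X^0=\tilde X-\tilde X^0$. So all $2^m$ subsets persist, and comparing \eqref{eq:seq} for $X$ and $\tilde X$ gives $\rk B(X)=b$. If $E$ is the exceptional divisor and $a\gg0$, the ample bundle $\mathscr O(a,a)(-E)$ has the same weight at all $p_i$. It therefore descends to a linearized ample bundle on $X$.
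\end{proof}

For normal $X$ the sections form a distributive lattice under inclusion of $A^-$. The next result shows that in general the condition $c(x)\in\{0,1\}$ can express an arbitrary exact cover problem.

\begin{prop}\label{prop:exact}
Let $J_1,\dots,J_m$ be non-empty finite sets with union $J$, where $m\geq1$. There is an integral proper $\Gm$-surface with connected fixed locus whose non-empty invariant open subsets with a proper good quotient are in bijection with
\[
\{I\subseteq J:|I\cap J_i|=1\text{ for all }i\}.
\]
\end{prop}
\begin{proof}
Start from $\PP^1\times\PP^1$ as above and choose $m$ fibres. Turn the $i$-th one into a chain of $|J_i|$ closures of non-fixed orbits, by blowing up first an end point and then nodes as often as needed. Label its components by $J_i$. Let $\tilde X$ be the resulting smooth surface and $D$ the union of the chains. A section on $\tilde X$ amounts to the choice of one component in each chain. Its open subset consists of the chosen orbits and all non-fixed points outside $D$.

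Let $w>0$ be a common multiple of the weights on the components of $D$. For each element of $J$ take a copy of $\PP^1$ with weight $w$, and identify all fixed points of these copies to a single point. Call this curve $D'$. Power maps give a finite equivariant surjection $D\to D'$ respecting the labels. Pinching $\tilde X$ along it \cite[Th\'eor\`eme 5.4]{Ferrand} gives an integral proper surface $X$ and a finite surjection $\nu:\tilde X\to X$. The action descends, since pinching commutes with flat base change.

The locus $X^0$ is connected, so \eqref{eq:tss} forces $F=\emptyset$. By Corollary \ref{cor:finite} and Theorem \ref{thm:compare}, the subsets in question correspond to those sections on $\tilde X$ whose open subset is a union of fibres of $\nu$. This means that a label chosen in one chain is chosen in every chain where it occurs. The set $I$ of chosen labels gives the bijection.
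\end{proof}

For example, the sets $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ give a proper surface on which no non-empty invariant open subset has a proper good quotient.

\subsection{Deformations}
We return to a torus of any rank. The groups $C_H$ do not change on restriction from a henselian base to its closed point, and this lets us deform quotients that need not be projective.

\begin{thm}\label{thm:deform}
Let $S$ be henselian local with closed point $s$. Let $X$ be a $T$-space covered by invariant affine open subschemes, for instance one with a linearized ample line bundle. Assume that $X$ and $X_s$ are irreducible. Then every invariant open subset $U_0\subseteq X_s$ with a proper good quotient is the special fibre of a unique invariant open subset of $X$ with a proper good quotient.
\end{thm}
\begin{proof}
Use the same $\HH$ and $\xi$ for $X$ and $X_s$. Since $S$ is henselian and $Rf_!$ commutes with base change, restriction $C(X)\to C(X_s)$ is bijective. This gives uniqueness. Let $c\in C(X)$ extend the twisted semi-section of $U_0$. We must show that $\phi=\phi_c$ is orbitwise affine.

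We consider only test points whose ring dominates $\mathscr O_{S,s}$. Every point of $X$ underlies one of them \cite[Tag 00PH]{Stacks}. For such a test point $x$, Lemma \ref{lem:polyhedra} gives
\[
\{v:x_v\in U_0\}=P_1\sqcup\dots\sqcup P_m,\qquad m=\phi(x).
\]
It suffices to prove that always $m\leq1$. Indeed, \eqref{eq:count} then shows that $\{\phi=1\}$ is open and affine in the generic fibre of $E_x$. This fibre is finite and surjective over the orbit closure, so the same holds there by Chevalley's theorem on finite surjections from affine schemes.

Call an invariant affine open subset $Y\subseteq X$ small if $Y_s\subseteq U_0$. Every point of $U_0$ has a small neighbourhood, obtained by inverting a homogeneous function on an invariant affine one. For small $Y$ the set $\{v:x_v\in Y\}$ is a polyhedron contained in $\bigcup P_i$. So if $x_v$ and $x_{v'}$ lie in a common small subset, then $v$ and $v'$ lie in the same $P_i$.

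First choose $x$ over the generic point $\eta$ of $X$ and specializing to the generic point of $X_s$. The latter lies in every small subset that meets $X_s$, so $m\leq1$. Since $m=\phi(\eta)$, the same bound holds for every test point $x'$ over $\eta$. Consequently all points $x'_v\in U_0$ lie in a common small subset, namely a small neighbourhood of the point belonging to the relative interior of $P_1$.

Now let $x$ be arbitrary and let $x_v,x_{v'}\in U_0$. The pair $(v(\pi).x,v'(\pi).x)$ specializes to a point $p\in X\times_SX$. This point lies in the closure of the image of the irreducible scheme $T\times X$ under $(t,z)\mapsto(z,t.z)$. So there are a test point $x'\in X(K')$ over $\eta$ and $t\in T(K')$ such that $(x',t.x')$ specializes to $p$. Thus $x_v$ and $x_{v'}$ are both of the form $x'_u$, and they lie in a common small subset. Hence $m\leq1$.
\end{proof}

\begin{rmk}
The irreducibility of $X_s$ cannot be dropped. If $\PP^1$ degenerates equivariantly to a chain of two lines, the union of the two open orbits has a proper quotient and does not deform.
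\end{rmk}

\end{document}
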